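\documentclass[11pt]{article}
\usepackage[a4paper,left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{enumitem}
\usepackage[labelfont=bf]{caption}

\newcommand{\ve}{\varepsilon}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\title{A Single-Pass PTAS for Tournament Feedback Arc Set\\ with Optimal Space in Dynamic Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a single-pass semi-streaming polynomial-time approximation scheme (PTAS) for the minimum feedback arc set problem on tournaments. For $\ve\ge n^{-1/2}$ it finds a $(1+\ve)$-approximate ordering in time $\poly(n)2^{\poly(1/\ve)}$ using $O(\ve^{-2}n\log(2+\ve^2n))$ bits, even when edges may be deleted. The previous streaming PTAS, due to Baweja, Jia and Woodruff (ITCS 2022), uses $p$ passes and $n^{1+1/p}\poly(\log n/\ve)$ space, and the previous single-pass semi-streaming scheme takes exponential time. We also show that, in streams with deletions, our space bound is optimal up to a constant factor for every $\ve$ between $n^{-1/2}$ and a small absolute constant, regardless of running time. For insertion-only streams we raise the known lower bound from $\Omega(n/\sqrt\ve)$ to $\Omega(n/\ve^2)$, which is within one logarithmic factor of our algorithm.
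\end{abstract}

\section{Introduction}

A streaming algorithm sees the edges of an $n$-vertex graph in an adversarial order and has too little memory to keep them. The usual goal is \emph{semi-streaming} space, meaning $n\cdot\poly(\log n)$ bits, together with as few passes as possible. For ordering problems on general directed graphs, one pass requires quadratic space \cite{CGMV}. Tournaments, in which every two vertices are joined by exactly one directed edge, behave much better.

This paper concerns the Minimum Feedback Arc Set problem on tournaments: order the vertices so that few edges point backwards. The problem is NP-hard \cite{Alon,CTY} and has a PTAS \cite{KS}. Earlier streaming algorithms with ratio $1+\ve$ each gave up one of three things: a single pass, semi-streaming space, or polynomial time. We obtain all three, and we determine how much memory is necessary.

\subsection{Applications}

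The problem models ranking from pairwise comparisons, where one wants the ranking that contradicts the fewest outcomes. A single pass matters when the comparisons cannot be replayed, and deletions allow an outcome to be revised. Our summary is a linear function of the input, so sites that hold different comparisons and share random seeds can also combine their summaries in one round.

We now fix notation. Let $V=[n]$, and let $W(u,v)=1$ if the edge $u\to v$ is present and $W(u,v)=0$ otherwise. An ordering is a bijection $\pi:V\to[n]$. Logarithms are in base $2$.

\begin{definition}
The \textbf{cost} of $\pi$ is $C(\pi)=\sum_{\pi(u)<\pi(v)}W(v,u)$. We write $\OPT$ for the minimum cost, and $\OPT(I)$ for the minimum cost in the subtournament on $I\subseteq V$.
\end{definition}

\begin{definition}
A \textbf{dynamic stream} is a sequence of insertions of absent edges and deletions of present edges that starts from the empty graph and ends at a tournament. It is \textbf{insertion-only} if it has no deletions.
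\end{definition}

The output is computed from the memory left after the pass. Space is measured in bits. Our upper bound includes the random seeds and the memory used in post-processing. Our lower bounds allow unlimited time and a free random string.

\subsection{Contributions and Previous Work}

Define
\[
s(n,\ve)=\begin{cases}\ve^{-2}\,n\log(2+\ve^2n)&\text{if }\ve\ge n^{-1/2},\\ n^2&\text{otherwise.}\end{cases}
\]

\paragraph{Minimum Feedback Arc Set.}
Our main result (Theorem~\ref{thm:main}) is a single-pass PTAS for dynamic streams that uses $O(s(n,\ve))$ bits. For fixed $\ve$ this is $O(n\log n)$, which is the size of the output up to a constant.

The closest earlier result is that of Baweja, Jia and Woodruff \cite{BJW}. Building on Ailon's query algorithm \cite{Ailon}, they gave a PTAS with $p$ passes and $n^{1+1/p}\poly(\log n/\ve)$ space. That bound is semi-streaming only for $p=\Omega(\log n/\log\log n)$. Chakrabarti, Ghosh, McGregor and Vorotnikova \cite{CGMV} obtained ratio $1+\ve$ in one pass by testing all $n!$ orderings against a linear sketch. To our knowledge, the best ratio previously known in one pass, polynomial time and semi-streaming space was $5$, obtained by sorting by indegree \cite{CFR}. See Table~\ref{tab:results}, and see \cite{GKMM} for a recent account of streaming problems on tournaments. For the related correlation clustering problem, Assadi, Khanna and Putterman \cite{AKP} decode a sketch in polynomial time by a different method, which reconstructs a graph from a sparsifier.

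\paragraph{Lower Bounds.}
Ghosh and Kuchlous \cite{GK} proved that one pass requires $\Omega(\min\{n^2,n/\sqrt\ve\})$ bits. Theorem~\ref{thm:lower} improves this to $\Omega(\min\{n^2,n/\ve^2\})$ for insertion-only streams and to $\Omega(s(n,\ve))$ for dynamic streams. Hence, for all $\ve$ below an absolute constant, the single-pass space complexity in dynamic streams is $\Theta(s(n,\ve))$, and a PTAS attains it. For insertion-only streams our two bounds differ by a factor $O(\min\{\ve^{-2},\log n\})$. We do not close that gap.

\begin{table}[t]
\centering\small
\begin{tabular}{l|c|c|c|c}
\textbf{Result}&\textbf{Ratio}&\textbf{Time (fixed $\ve$)}&\textbf{Passes}&\textbf{Space}\\\hline
Indegree order \cite{CFR}&$5$&polynomial&$1$&$O(n\log n)$\\
Exhaustive search \cite{CGMV}&$1+\ve$&exponential&$1$&$O(\ve^{-2}n\log^2n)$\\
Multi-pass PTAS \cite{BJW}&$1+\ve$&polynomial&$p$&$n^{1+1/p}\poly(\log n/\ve)$\\
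Time/space trade-off \cite{BJW}&$1+\ve$&$2^{O(n^\gamma\log n)}$&$1$&$n^{2-\gamma}\poly(\log n/\ve)$\\
Theorem~\ref{thm:main}&$1+\ve$&polynomial&$1$&$O(\ve^{-2}n\log(2+\ve^2n))$\\\hline
Lower bound \cite{GK}&$1+\ve$&any&$1$&$\Omega(n/\sqrt\ve)$\\
Theorem~\ref{thm:lower}, insertion-only&$1+\ve$&any&$1$&$\Omega(\ve^{-2}n+n\log n)$\\
Theorem~\ref{thm:lower}, dynamic&$1+\ve$&any&$1$&$\Omega(\ve^{-2}n\log(2+\ve^2n))$
\end{tabular}
\caption{Streaming bounds for tournament feedback arc set, for $\ve\ge n^{-1/2}$.}
\label{tab:results}
\end{table}

\subsection{Techniques and Intuition}

As in \cite{CGMV}, we view the cost as a distance between vectors and keep linear sketches. After the pass we know the indegree order $\sigma$ and can subtract its transitive tournament from each sketch. What remains is a sketch of only $O(\OPT)$ edges, so the noise scales with the optimum. Decoding then has three steps.
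\begin{enumerate}
\item Every vertex chooses an approximately best position relative to $\sigma$, and all vertices move at once. We show that the resulting order can be cut into blocks that may be solved separately and with additive error. Reducing to such blocks through single vertex moves is the idea of Kenyon-Mathieu and Schudy \cite{KS}, and simultaneous moves appear in \cite{KaS,BJW}. Here one round of moves suffices and there is no recursion, so no logarithmic factor is lost.
\item Each block is solved by the random-order greedy method of Mathieu and Schudy \cite{MS}. As in Yaroslavtsev's sublinear version \cite{Yar}, early vertices get more accurate estimates. A block of size $N$ must be solved to within about $\ve^3N^2$, which is much finer than the nominal accuracy of our sketches. We therefore charge the sketching error to the \emph{costs} of the vertices rather than to $N^2$.
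\item The good blocks depend on an unknown optimal ordering, so a dynamic program tries all ways to cut. One more sketch compares the candidates. By chaining, $O(n/\ve^2)$ counters suffice for all $n!$ orderings.
\end{enumerate}

For the lower bound, we make $\Omega(n)$ vertices each choose between two positions according to the sign of an inner product of dimension $\Theta(\ve^{-2})$. With deletions, $\Theta(\log(2+\ve^2n))$ such instances fit on the same vertices at different scales.

\section{Feedback Arc Set for Tournament Graphs}

\subsection{Definitions and Background}

Let $W_\pi(u,v)=1$ if $\pi(u)<\pi(v)$ and $0$ otherwise. We treat matrices as vectors, with Euclidean norm $\|\cdot\|$, so that $C(\pi)=\binom n2-\ip W{W_\pi}$. Let $d(\pi,\pi')$ be the number of pairs that $\pi$ and $\pi'$ order differently. Each such pair is a back edge in one of the two orderings, and $v$ belongs to at least $|\pi(v)-\pi'(v)|$ such pairs. Thus
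\begin{equation}\label{eq:dist}
d(\pi,\pi')\le C(\pi)+C(\pi'),\qquad \sum_v|\pi(v)-\pi'(v)|\le 2d(\pi,\pi')=\|W_\pi-W_{\pi'}\|^2 .
\end{equation}

\begin{fact}[\cite{CFR}]\label{fact:five}
Any ordering of a tournament by nondecreasing indegree has cost at most $5\,\OPT$.
\end{fact}

Let $\sigma$ be this ordering, with ties broken by vertex name. It depends on the tournament only, and not on our random choices. Put
\[
K=C(\sigma),\qquad B=W-W_\sigma,\qquad b_v=\|B(v,\cdot)\|^2 .
\]
Then $b_v$ is the number of back edges of $\sigma$ at $v$, and $\sum_vb_v=\|B\|^2=2K$. In the post-processing and its analysis we rename the vertices so that $\sigma(v)=v$.

For a random variable $X$ let $\|X\|_{L_p}=(\ex|X|^p)^{1/p}$. Bounding a maximum by a sum gives
\begin{equation}\label{eq:max}
\Big\|\max_{i\le D}|X_i|\Big\|_{L_p}\le D^{1/p}\max_{i\le D}\|X_i\|_{L_p}.
\end{equation}
A \emph{sign matrix} with $k$ rows has entries uniform in $\{\pm1/\sqrt k\}$, as in \cite{AMS}.

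\begin{fact}\label{fact:jl}
Let $p\ge2$ be even and let $S$ be a sign matrix with $k$ rows and $2p$-wise independent entries. For all vectors $b,y$,
\[
\big\|\ip{S^{\top}Sb-b}{y}\big\|_{L_p}=O\big(\sqrt{p/k}+p/k\big)\,\|b\|\,\|y\|.
\]
\end{fact}

For independent entries this is Bernstein's inequality \cite[Section 2.8]{Ver}, since $\ip{Sb}{Sy}$ is an average of $k$ independent products of two subgaussian variables. The $p$-th moment is the expectation of a polynomial of degree $2p$, so $2p$-wise independence suffices.

\begin{definition}
A \textbf{labeling} is a map $x:U\to\mathbb R$ with $U\subseteq V$. Its cost $\phi(x)$ is the number of edges $u\to u'$ inside $U$ with $x(u)\ge x(u')$. Giving a further vertex $v$ the label $a$ increases $\phi$ by the \textbf{placement cost}
\begin{equation}\label{eq:place}
c(a)=|\{u\in U:x(u)\ge a\}|+\sum_{x(u)<a}W(v,u)-\sum_{x(u)>a}W(v,u).
\end{equation}
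\end{definition}

Sorting $U$ by label gives an ordering of cost at most $\phi(x)$, however ties are broken. A vertex whose label lies between $a$ and $a'$, endpoints included, contributes to at least one of $c(a)$ and $c(a')$. Therefore
\begin{equation}\label{eq:window}
|\{u\in U: a\le x(u)\le a'\}|\le c(a)+c(a').
\end{equation}

\begin{definition}
A \textbf{row sketch} of $v$ on a set $U'$ is $Sw$, where $w$ is the restriction of $W(v,\cdot)$ to $U'$ and $S$ is an $8$-wise independent sign matrix. If $w_\sigma$ is the same restriction of $W_\sigma(v,\cdot)$, the sketch yields the estimate $\hat w=w_\sigma+S^\top(Sw-Sw_\sigma)$.

Given a labeling $x$ of $U\subseteq U'\setminus\{v\}$ and a finite set $A$ of labels, let $\hat c$ be \eqref{eq:place} with $\hat w(u)$ in place of $W(v,u)$. Then $\mathsf{Place}(v,x,A)$ is the least $a\in A$ that minimizes $\hat c(a)$.
\end{definition}

\subsection{Formal Description of Algorithm}

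We assume that $\ve$ is below a small absolute constant and prove ratio $1+O(\ve)$. Rescaling $\ve$ then changes $s(n,\ve)$ by only a constant factor. We also assume that $n$ is large. The algorithms below are used for $\ve>n^{-0.49}$; smaller $\ve$ is dealt with in Section~\ref{sec:space}.

\begin{algorithm}[H]
\caption{{\sf Sketch}: the pass over the stream. Every stored quantity is linear in $W$. The matrices come from seeds that are independent of each other and of $\rho$; the priority only decides how many rows are generated from a seed.}
\begin{algorithmic}[1]
\State Choose a uniformly random bijection $\rho:V\to[n]$, called the \emph{priority}.
\State Maintain all indegrees.
\State For each $v$, maintain a \emph{first} row sketch on $V$ with $\lceil\ve^{-2}\rceil$ rows.
\State For each $v$, maintain a \emph{second} row sketch on $\{u:\rho(u)<\rho(v)\}$ with $\lceil\ve^{-2}\sqrt{n/\rho(v)}\rceil$ rows.
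\State Maintain $SW$, where $S$ is an $8n$-wise independent sign matrix with $\lceil n/\ve^2\rceil$ rows and $n^2$ columns.
\end{algorithmic}
\end{algorithm}

After the pass we can compute $SB=SW-SW_\sigma$. Define
\[
\hat B=S^\top SB,\qquad \hat C(\pi)=\tbinom n2-\ip{W_\sigma+\hat B}{W_\pi},\qquad Q=\lceil\ve^{-3}\rceil,\qquad t_0=\lceil\ve^{-6}\log Q\rceil .
\]
Let $x_v$ be the labeling of $V\setminus\{v\}$ with $x_v(u)=u+\frac12$ for $u<v$ and $x_v(u)=u-\frac12$ for $u>v$. We denote its placement cost by $c_v$. For $a\in[n]$, $c_v(a)$ is the number of back edges at $v$ after $v$ alone is moved to position $a$ in $\sigma$. In particular $c_v(v)=b_v$.

\begin{algorithm}[H]
\caption{{\sf OrderBlock}$(I,\gamma)$: orders a set $I$ greedily, starting from a guess $\gamma\in[Q]^{\min\{|I|,t_0\}}$ for the first labels.}
\begin{algorithmic}[1]
\State List $I$ as $v_1,\dots,v_N$ by increasing $\rho$, and set $x(v_t)\gets\gamma_t$ for $t\le\min\{N,t_0\}$.
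\For{$t=t_0+1,\dots,N$}
\State $x(v_t)\gets\mathsf{Place}(v_t,x,[Q])$, using the second row sketch of $v_t$.
\EndFor
\State\Return $I$ sorted by $x$, with ties broken by $\sigma$.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[H]
\caption{{\sf Decode}: moves all vertices once, and then finds the best way to cut the result into blocks and reorder each block.}
\begin{algorithmic}[1]
\State For each $v$, set $g(v)\gets\mathsf{Place}(v,x_v,[n])$, using the first row sketch of $v$.
\State Let $\tau$ be $V$ sorted by $g$, with ties broken by $\sigma$.
\State Call an ordering a \emph{candidate} if it arises by cutting $\tau$ into intervals and replacing each interval $I$ by {\sf OrderBlock}$(I,\gamma_I)$ for some guess $\gamma_I$.
\State\Return a candidate $\hat\pi$ that minimizes $\hat C$, found by dynamic programming.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
For every $n$ and $0<\ve<1$ there is a randomized algorithm for dynamic streams that
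\begin{enumerate}[label=\roman*.]
\item returns an ordering of cost at most $(1+\ve)\OPT$ with probability at least $9/10$,
\item makes one pass and uses $O(s(n,\ve))$ bits, including during post-processing, and
\item takes $\poly(n)$ time per update and $\poly(n)\,2^{O(\ve^{-6}\log^2(2/\ve))}$ time after the pass.
\end{enumerate}
\end{theorem}

\subsection{Proof of Correctness}

The proof has four parts. All constants in $O(\cdot)$ are absolute.
\begin{itemize}
\item Lemma~\ref{lem:place} bounds the error of one call to {\sf Place}.
\item Lemma~\ref{lem:cut} shows that $\tau$ has a good partition into blocks.
\item Lemmas~\ref{lem:greedy} and~\ref{lem:block} show that some guess solves each block well.
\item Lemma~\ref{lem:chain} shows that $\hat C$ compares all orderings accurately.
\end{itemize}

\begin{lemma}\label{lem:place}
Fix $v$, $x$ and $A$, and take a row sketch of $v$ on $U'$ with $k$ rows. Let $\beta=\sum_{u\in U'}B(v,u)^2$ and $\hat a=\mathsf{Place}(v,x,A)$. For every $\lambda>0$,
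\[
\ex\,c(\hat a)-\min_{a\in A}c(a)\le4\lambda\,\ex\,c(\hat a)+O\Big(\frac{\beta}{k\lambda}\Big).
\]
\end{lemma}
\begin{proof}
Let $\nu=\beta/k$ and $e=\hat w-w$. Then $e=S^\top Sb-b$ for $b=w-w_\sigma$, and $\|b\|^2=\beta$.

Consider first a fixed list of distinct vertices of $U'$. Let $X_i$ be the sum of $e$ over its first $i$ members, or over all members if there are fewer than $i$. We claim that $Z=\max_{i\ge0}(|X_i|-\lambda i)$ satisfies $\ex Z=O(\nu/\lambda)$. Fact~\ref{fact:jl} gives $\|X_{i'}-X_i\|_{L_4}=O(\sqrt{\nu|i'-i|})$. A prefix is a disjoint union of aligned dyadic intervals of distinct lengths. So by \eqref{eq:max}, $M_j=\max_{i\le2^j}|X_i|$ satisfies
\[
\|M_j\|_{L_4}\le\sum_{h=0}^j2^{(j-h)/4}\,O\big(\sqrt{\nu2^h}\big)=O\big(\sqrt{\nu2^j}\big).
\]
We have $Z\le\sum_{j\ge0}(M_j-\lambda2^{j-1})_+$, and $(M-t)_+\le\min\{M,M^4/t^3\}$ for $M\ge0$ and $t>0$. Hence
\[
\ex Z\le\sum_{j\ge0}O\Big(\min\big\{\sqrt{\nu2^j},\ \nu^2\lambda^{-3}2^{-j}\big\}\Big)=O(\nu/\lambda),
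\]
by splitting the sum at $2^j=\nu/\lambda^2$. This proves the claim.

Let $a_0$ minimize $c$ on $A$. Form four lists: the vertices with $x(u)\ge a_0$ and those with $x(u)>a_0$, each by increasing label, and the vertices with $x(u)\le a_0$ and those with $x(u)<a_0$, each by decreasing label. Let $Z_1,\dots,Z_4\ge0$ be their variables $Z$. For $a>a_0$,
\[
(\hat c-c)(a)-(\hat c-c)(a_0)=\sum_{a_0\le x(u)<a}e(u)+\sum_{a_0<x(u)\le a}e(u).
\]
These are prefix sums of the first two lists, each with at most $c(a)+c(a_0)\le2c(a)$ terms by \eqref{eq:window}. The case $a<a_0$ is symmetric and uses the other two lists. Since $\hat c(\hat a)\le\hat c(a_0)$, we get $c(\hat a)-c(a_0)\le4\lambda c(\hat a)+Z_1+\dots+Z_4$. Now take expectations.
\end{proof}

Define the total regret of the moves in {\sf Decode} as $R=\sum_v\big(c_v(g(v))-\min_{a\in[n]}c_v(a)\big)$. Then $\sum_vc_v(g(v))\le2K+R$. Lemma~\ref{lem:place} with $\lambda=\ve$ gives $\ex R\le4\ve(2K+\ex R)+O(\ve K)$, and so
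\begin{equation}\label{eq:regret}
\ex R=O(\ve K).
\end{equation}
The next lemma is deterministic. It turns small regret into a good partition.

\begin{lemma}\label{lem:cut}
The ordering $\tau$ can be cut into consecutive intervals $I_1,\dots,I_r$ such that
\begin{enumerate}[label=(\alph*)]
\item $\sum_{j:|I_j|\ge2}|I_j|^2=O(\ve^{-2}(K+R))$, and
\item some ordering $\pi^\circ$ that lists $I_1,\dots,I_r$ one after another has cost at most $\OPT+R+O(\ve(K+R))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix an optimal ordering $\pi^*$. Let $J_u$ be the smallest real interval that contains $u$, $g(u)$ and $\pi^*(u)$, and let $\Lambda$ be the total length of these intervals. By \eqref{eq:dist}, $\sum_u|\pi^*(u)-u|\le4K$. By \eqref{eq:window}, $|g(u)-u|\le c_u(g(u))+b_u$. Therefore $\Lambda\le8K+R$.

\emph{Choosing the cuts.} For $0\le i\le n$ let $\ell(i)=|\{u:i+\frac12\in J_u\}|$. Then $\ell(0)=\ell(n)=0$ and $\sum_i\ell(i)=\Lambda$. Put $i_0=0$, and let $i_j$ be the least $i>i_{j-1}$ with $\ell(i)\le\ve^2(i-i_{j-1})$. Stop when $i_r=n$. Define
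\[
P_j=\{i_{j-1}+1,\dots,i_j\},\qquad p_j=|P_j|,\qquad I_j=g^{-1}(P_j),\qquad \partial_j=\ell(i_{j-1})+\ell(i_j).
\]
The sets $I_j$ are consecutive, possibly empty, intervals of $\tau$. For $1\le t<p_j$ we have $\ell(i_{j-1}+t)>\ve^2t$. Summing these inequalities gives the first bound in \eqref{eq:cuts}. If $p_j=1$ then $\ell(i_j)=0$, because it is an integer below $1$. So in all cases $\ell(i_j)^2\le2\ve^4p_j(p_j-1)$, which gives the second bound:
\begin{equation}\label{eq:cuts}
\sum_jp_j(p_j-1)\le2\Lambda/\ve^2,\qquad\sum_j\partial_j^2\le16\ve^2\Lambda .
\end{equation}

\emph{Part (a).} If $J_u$ meets $P_j$, then either it contains one of the boundary points $i_{j-1}+\frac12$ and $i_j+\frac12$, or it lies between them. The first case holds for at most $\partial_j$ vertices, and in the second case $u\in P_j$. Hence $|I_j|\le p_j+\partial_j$. If $|I_j|\ge2$ this gives $|I_j|\le2(p_j-1+\partial_j)$, and (a) follows from \eqref{eq:cuts}.

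\emph{Part (b).} Let $M$ be the set of $v$ for which $g(v)$ and $\pi^*(v)$ lie in different sets $P_j$. Put $h(v)=g(v)$ for $v\in M$ and $h(v)=\pi^*(v)$ otherwise. Let $\pi^\circ$ sort $V$ by $h$. It lists $I_1,\dots,I_r$ one after another, and it agrees with $\pi^*$ on pairs outside $M$. Define
\[
\mu(a)=|\{u:a\in J_u\}|,\qquad \Xi=\sum_{v\in M}\big(\mu(g(v))+\mu(\pi^*(v))\big).
\]

Let $v\in M$. If $g(v)\notin J_u$, then $u$, $x_v(u)$ and $h(u)$ all lie strictly on the same side of $g(v)$. So the number of back edges at $v$ in $\pi^\circ$ is within $\mu(g(v))$ of $c_v(g(v))$. In the same way, the number in $\pi^*$ is within $\mu(\pi^*(v))$ of $c_v(\pi^*(v))$. Summed over $v\in M$, the number of back edges at $v$ therefore grows by at most $R+\Xi$ from $\pi^*$ to $\pi^\circ$.

This sum counts pairs inside $M$ twice. If such a pair $u,v$ changes order, then the segment from $\pi^*(u)$ to $g(u)$ meets the segment from $\pi^*(v)$ to $g(v)$, so one of them contains an endpoint of the other. There are at most $\Xi$ such pairs. Consequently
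\[
C(\pi^\circ)\le\OPT+R+2\Xi .
\]

It remains to bound $\Xi$. Let $\Lambda_j$ be the total length of those $J_u$ that lie between the boundary points of $P_j$. If $t\ge1$ of them contain a given $a\in P_j$, then their vertices $u$ are distinct integers, so $\Lambda_j\ge\sum|u-a|\ge(t-1)^2/4$. Thus $\mu(a)\le\partial_j+1+2\sqrt{\Lambda_j}$ on $P_j$. A vertex $v\in M$ has at most one of $g(v),\pi^*(v)$ in $P_j$, and if it has one, then $J_v$ contains a boundary point of $P_j$. By Cauchy--Schwarz and \eqref{eq:cuts},
\[
\Xi\le\sum_j\partial_j\big(\partial_j+1+2\sqrt{\Lambda_j}\big)\le2\sum_j\partial_j^2+2\Big(\Lambda\sum_j\partial_j^2\Big)^{1/2}\le(32\ve^2+8\ve)\Lambda.\qedhere
\]
\end{proof}

We turn to a single block. The following is the martingale analysis of Mathieu and Schudy \cite{MS}, with inexact greedy steps as in \cite{Yar}. Appendix~\ref{app:greedy} proves it in the form we need.

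\begin{lemma}[after \cite{MS,Yar}]\label{lem:greedy}
Let $x^*:I\to[Q]$ and let $v_1,\dots,v_N$ be a uniformly random listing of $I$. Suppose that the label $x(v_t)\in[Q]$ is a function of $(v_1,\dots,v_t)$, and that it equals $x^*(v_t)$ for $t\le t_0$. Let $r_t$ be the placement cost paid by $v_t$ against $v_1,\dots,v_{t-1}$, minus the least such cost over all labels in $[Q]$. Then
\[
\ex\,\phi(x)\le\phi(x^*)+O(\ve^3N^2)+N^2\sum_{t_0<t\le N}\frac{\ex\,r_t}{t(t-1)} .
\]
\end{lemma}

\begin{lemma}\label{lem:block}
Fix $I\subseteq V$ with $N=|I|\ge2$, and let $b_I=\sum_{v\in I}b_v$. There is a guess $\gamma$, depending on $\rho$, for which the expected cost of {\sf OrderBlock}$(I,\gamma)$ inside $I$ is at most
\[
\OPT(I)+O(\ve^3N^2+\ve\,b_I).
\]
\end{lemma}
\begin{proof}
Split an optimal ordering of $I$ into at most $Q$ consecutive groups of size at most $\lceil N/Q\rceil$, and let $x^*(v)$ be the index of the group of $v$. Then $\phi(x^*)\le\OPT(I)+N^2/Q$. Take $\gamma_t=x^*(v_t)$. Let $\alpha_t$ be the true placement cost paid by $v_t$, let $r_t$ be as in Lemma~\ref{lem:greedy}, and put
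\[
\Gamma=\phi(x^*)+c_1\ve^3N^2+N^2\sum_{t_0<t\le N}\frac{\ex\,r_t}{t(t-1)},
\]
where $c_1$ is the constant in that lemma.

Fix $t\le N$. Condition on all seeds, on the priorities outside $I$, and on the set $\{v_1,\dots,v_t\}$. The listing of this set is then uniform, and each label is a function of the listing up to that vertex. So Lemma~\ref{lem:greedy} applies to this set. Averaged over the conditioning, the cost of $x^*$ on the set is at most $(t/N)^2\phi(x^*)$. Hence
\begin{equation}\label{eq:prefix}
\sum_{t'\le t}\ex\,\alpha_{t'}\le(t/N)^2\,\Gamma\qquad(1\le t\le N).
\end{equation}
The case $t=N$ shows that it suffices to bound $\Gamma$.

Let $t>t_0$. Given $\rho$ and the seeds of the other vertices, the labels of $v_1,\dots,v_{t-1}$ are fixed, while the seed of $v_t$ is still uniform. Apply Lemma~\ref{lem:place} with $\lambda_t=\ve(t/N)^{1/4}$. Writing $\beta_t$ for the number of $u$ with $B(v_t,u)\ne0$ and $\rho(u)<\rho(v_t)$, we get
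\[
\ex\,r_t\le4\lambda_t\,\ex\,\alpha_t+O(\ve^2/\lambda_t)\;\ex\big[\beta_t\sqrt{\rho(v_t)/n}\big].
\]

Given $v_t=v$, another vertex $u$ precedes $v$ in $\rho$ with probability $\frac{t-1}{N-1}$ if $u\in I$, and $\frac t{N+1}$ otherwise. Both are at most $t/N$. Given also that $u$ precedes $v$, the same count in $I\cup\{u\}$ shows that any third vertex precedes $v$ with probability at most $(t+1)/N$. The conditional mean of $\rho(v)$ is then at most $2+n(t+1)/N\le4nt/N$. Since $v_t$ is uniform in $I$, Jensen's inequality gives
\[
\ex\big[\beta_t\sqrt{\rho(v_t)/n}\big]\le2(t/N)^{3/2}\,b_I/N .
\]
Using $t(t-1)\ge t^2/2$, we obtain
\[
N^2\sum_{t_0<t\le N}\frac{\ex\,r_t}{t(t-1)}\le8\ve\sum_{t\le N}(N/t)^{7/4}\,\ex\,\alpha_t+O\Big(\frac{\ve\,b_I}N\Big)\sum_{t\le N}(N/t)^{3/4}.
\]
The second term is $O(\ve b_I)$. In the first sum, the indices with $N2^{-i-1}<t\le N2^{-i}$ contribute at most $2^{7(i+1)/4}4^{-i}\Gamma$ by \eqref{eq:prefix}. So that sum is $O(\Gamma)$, and
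\[
\Gamma\le\OPT(I)+O(\ve^3N^2+\ve b_I)+O(\ve)\Gamma .
\]
The lemma follows because $\ve$ is small and $\OPT(I)\le b_I$.
\end{proof}

Finally we control the error of $\hat C$. For $K\ge1$ define
\[
\xi=\max_\pi\frac{|\ip{\hat B-B}{W_\pi-W_\sigma}|}{K+d(\sigma,\pi)} .
\]
If $K=0$ then $\hat B=B=0$, and we put $\xi=0$. By the definition of $\hat C$ and by \eqref{eq:dist},
\begin{equation}\label{eq:compare}
\hat C(\pi)\le\hat C(\pi')\quad\Longrightarrow\quad C(\pi)\le C(\pi')+\xi\big(4K+C(\pi)+C(\pi')\big).
\end{equation}
By Fact~\ref{fact:jl}, our $\hat B$ satisfies the hypothesis of the next lemma with $\eta=0$. The parameter $\eta$ is needed only in Appendix~\ref{app:small}.

\begin{lemma}\label{lem:chain}
Let $K\ge1$, and let $\hat B$ be a random matrix with $\|\ip{\hat B-B}y\|_{L_{4n}}=O(\ve\sqrt K\|y\|+\eta)$ for every $y\in\{0,\pm1\}^{V\times V}$. Then $\ex\,\xi=O(\ve+\eta\,n^{1/4}/K)$.
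\end{lemma}
\begin{proof}
Fix $1\le D\le n^2$ and consider the orderings $\pi$ with $d(\sigma,\pi)\le D$. Let $J$ be the largest integer with $2^J\le\max\{1,D/n\}$. For $0\le j\le J$ let $a_j(v)$ be $(\pi(v)-v)/2^j$ rounded towards zero. Let $\pi_j$ sort the vertices by the key $v+2^ja_j(v)$, with ties broken by $\sigma$. Then $\pi_0=\pi$. Put $\pi_{J+1}=\sigma$ and $y_j=W_{\pi_j}-W_{\pi_{j+1}}$, so that $W_\pi-W_\sigma=\sum_{j=0}^Jy_j$.

Each key is at distance less than $2^j$ from $\pi(v)$, so $d(\pi,\pi_j)\le n2^{j+1}$ for $j\le J$. If $J\ge1$ then $n2^J\le D$, and if $J=0$ then $y_0=W_\pi-W_\sigma$. In both cases the triangle inequality for $d$ gives
\[
\|y_j\|^2\le12D\,2^{j-J}\qquad(0\le j\le J).
\]

The vector $a_j$ determines $a_{j+1}$ when $j<J$, so $a_j$ determines $y_j$ for every $j\le J$. By \eqref{eq:dist}, $\|a_j\|_1\le2D/2^j\le Ln$, where $L=4\cdot2^{J-j}$. The number of such integer vectors is at most $2^n\binom{n+Ln}n\le(28\cdot2^{J-j})^n$. By \eqref{eq:max} with $p=4n$, and since $2^J\le n$,
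\begin{align*}
\ex\max_{d(\sigma,\pi)\le D}|\ip{\hat B-B}{W_\pi-W_\sigma}|&\le\sum_{j=0}^J2^{(J-j)/4}\,O\big(\ve\sqrt{KD2^{j-J}}+\eta\big)\\
&=O\big(\ve\sqrt{KD}+\eta\,n^{1/4}\big).
\end{align*}
For any $\pi$, the least $i\ge0$ with $d(\sigma,\pi)\le2^iK$ satisfies $K+d(\sigma,\pi)\ge2^{i-1}K$. Apply the last bound with $D=\min\{2^iK,n^2\}$, divide by $2^{i-1}K$, and sum over $i\ge0$.
\end{proof}

\subsection{Proof of Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}i for $\ve>n^{-0.49}$]
The blocks $I_j$ of Lemma~\ref{lem:cut} depend only on the tournament and on the first row sketches. They are therefore independent of $\rho$ and of the second row sketches. Let $\pi'$ be the candidate that uses these blocks and the guesses of Lemma~\ref{lem:block}. It pays the same as $\pi^\circ$ between blocks, and $\pi^\circ$ pays at least $\OPT(I_j)$ inside $I_j$. By the two lemmas and \eqref{eq:regret},
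\[
\ex\,C(\pi')\le\ex\,C(\pi^\circ)+\ex\sum_{j:|I_j|\ge2}O\big(\ve^3|I_j|^2+\ve b_{I_j}\big)\le\OPT+O(\ve K).
\]
The variables $C(\pi')-\OPT$ and $\xi$ are nonnegative, and $\ex\,\xi=O(\ve)$ by Lemma~\ref{lem:chain}. By Markov's inequality, with probability at least $9/10$ both $C(\pi')\le\OPT+O(\ve K)$ and $\xi=O(\ve)$. Since $\hat C(\hat\pi)\le\hat C(\pi')$, inequality \eqref{eq:compare} and Fact~\ref{fact:five} then give $C(\hat\pi)\le(1+O(\ve))\OPT$.
\end{proof}

\subsection{Space and Running Time}\label{sec:space}

\begin{proof}[Proof of Theorem~\ref{thm:main}ii and iii for $\ve>n^{-0.49}$]
Since $\sum_{i\le n}\sqrt{n/i}\le2n$, {\sf Sketch} keeps $O(n/\ve^2)$ counters. Without the scaling factor $1/\sqrt k$, each is at all times an integer of absolute value at most $n^2$. We generate the signs by evaluating random polynomials over a binary field of size $\poly(n)$. A row sketch then needs an $O(\log n)$-bit seed, and $S$ needs an $O(n\log n)$-bit seed. The total is $O(\ve^{-2}n\log n)$ bits, which is $O(s(n,\ve))$ because $\ve^2n>n^{0.02}$. An update takes $\poly(n)$ time.

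Entries of $\hat B$ and of the vectors $\hat w$ are recomputed from the seeds and counters whenever they are needed. So one call to {\sf OrderBlock}, or one evaluation of $\hat C$, takes $\poly(n)$ time and $O(n\log n)$ further bits.

For a candidate $\pi$, the difference $\hat C(\pi)-\hat C(\tau)$ is a sum with one term for each interval $I$, and this term depends only on $I$ and $\gamma_I$. Let $G(i,j)$ be its minimum over all guesses for the interval at positions $i+1,\dots,j$. The best candidate is given by the recurrence $F(0)=0$ and $F(j)=\min_{i<j}(F(i)+G(i,j))$. We store only $F$ and the minimizing indices, and recompute the winning guesses at the end. Each interval has at most $Q^{t_0}=2^{O(\ve^{-6}\log^2(2/\ve))}$ guesses, and one guess takes $O(n\log Q)=O(n\log n)$ bits.
\end{proof}

If $\ve<n^{-1/2}$, we store the tournament and try all orderings. In the remaining range $n^{-1/2}\le\ve\le n^{-0.49}$ the time bound still permits exhaustive search, but the counters must be shorter than $\log n$ bits. Appendix~\ref{app:small} does this and completes the proof of Theorem~\ref{thm:main}.

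\section{Lower Bounds for Tournament Feedback Arc Set}

\begin{theorem}\label{thm:lower}
There are constants $\ve_0,n_0>0$ such that the following holds for $0<\ve\le\ve_0$ and $n\ge n_0$. A one-pass algorithm that on every stream returns an ordering of cost at most $(1+\ve)\OPT$ with probability at least $2/3$ must use
\begin{enumerate}[label=\roman*.]
\item $\Omega(s(n,\ve))$ bits on dynamic streams, and
\item $\Omega(\min\{n^2,n/\ve^2\}+n\log n)$ bits on insertion-only streams.
\end{enumerate}
\end{theorem}

The proof uses three familiar ideas. Disjoint subtournaments are combined as in \cite{GK}. Inner products of dimension $\ve^{-2}$ underlie the lower bound for cut sketches in \cite{ACK}; see also \cite{LNSW} for bounds on outputting a large cut. Deleting the larger scales to gain a logarithmic factor is the augmented indexing technique, used for example in \cite{KNW}. The new ingredients are a tournament whose near-optimal orderings reveal the signs of inner products, and a way to place all scales on the same vertices.

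\subsection{A Gadget That Reveals Signs}

\begin{fact}[\cite{dlV}]\label{fact:neutral}
There is a constant $c_0\ge1$ such that for every $r$ some tournament on $r$ vertices has $|C(\pi)-\frac12\binom r2|\le c_0r^{3/2}$ for all orderings $\pi$. We call such a tournament \emph{neutral}.
\end{fact}

\begin{definition}
A \textbf{gadget} has a core of $N$ vertices, partitioned into sets $R$, $P$ and $U$, and three sets $D_0,D_1,D_2$ of $w=2N$ anchors each. The tournament on the core is arbitrary, except that it is neutral on $R$. The anchors form a transitive tournament that lists $D_0,D_1,D_2$ in this order. The remaining edges are
\[
U\to D_0\cup D_1\cup D_2,\qquad D_0\cup D_1\to P\to D_2,\qquad D_0\cup D_2\to R\to D_1 .
\]
For $v\in R$, let $f_v(1)$ be the number of edges from $P$ to $v$, and $f_v(-1)$ the number from $v$ to $P$.
\end{definition}

\begin{lemma}\label{lem:gadget}
Let $\pi$ be an ordering of a gadget. Pick $d_1\in D_1$ uniformly. For $v\in R$ put $\theta_v=1$ if $v$ precedes $d_1$ in $\pi$, and $\theta_v=-1$ otherwise. Then
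\[
C(\pi)-\OPT\ge\ex\sum_{v\in R}\big(f_v(\theta_v)-\min f_v\big)-2c_0|R|^{3/2}.
\]
\end{lemma}
\begin{proof}
For $\theta\in\{\pm1\}^R$ let $F(\theta)=F_0+\sum_{v\in R}f_v(\theta_v)$. Here $F_0$ is $\OPT(U)+\OPT(P)$ plus the number of edges from $R\cup P$ to $U$. Consider the ordering
\[
U,\quad D_0,\quad\{v\in R:\theta_v=1\},\quad D_1,\quad P,\quad D_2,\quad\{v\in R:\theta_v=-1\},
\]
with $U$, $P$ and each $D_i$ ordered optimally. It shows that
\begin{equation}\label{eq:canonical}
\OPT\le w|R|+\min_\theta F(\theta)+\tfrac12\tbinom{|R|}2+c_0|R|^{3/2}.
\end{equation}

Now pick $d_i\in D_i$ uniformly and independently for $i=0,1,2$. Let $X$ count the back edges of $\pi$ inside this triple, and let $X'$ count those between the triple and the core. Then at least $\ex[w^2X+wX']$ back edges touch an anchor.

If $X>0$, call every core vertex \emph{stray}. If $X=0$, the triple appears in the order $d_0,d_1,d_2$. In that case call a core vertex stray unless it is in $U$ and before $d_0$, or in $P$ and between $d_1$ and $d_2$, or in $R$ and either between $d_0$ and $d_1$ or after $d_2$. Let $t$ be the number of stray vertices.

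Suppose $X=0$. A vertex of $R$ contributes $2$ to $X'$ if it is stray and $1$ if it is not, and every other stray vertex contributes at least $1$. So $X'\ge|R|+t$. If $X>0$, then $w^2X\ge2Nw$. In both cases $w^2X+wX'\ge w(|R|+t)$.

Two vertices that are not stray and lie in different parts of the core are ordered as in the displayed ordering for $\theta$. So the core pairs not contained in $R$ cost at least $F(\theta)-Nt$. Since $w\ge N$,
\[
C(\pi)\ge w|R|+\ex F(\theta)+\tfrac12\tbinom{|R|}2-c_0|R|^{3/2}.
\]
Subtracting \eqref{eq:canonical} proves the lemma.
\end{proof}

\subsection{Single Pass Lower Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\kappa=\lceil(80c_0)^2\rceil$. Let $k=\kappa a$ be the largest multiple of $\kappa$ with
\[
k\le\min\{(20\cdot42^2\kappa\ve)^{-2},\ n/42\}.
\]
For suitable $\ve_0$ and $n_0$ we have $a\ge1$ and $k=\Theta(\min\{\ve^{-2},n\})$.

\emph{The vertices.} A \emph{cell} consists of $a$ \emph{rows}, of $2k$ \emph{columns} with types $(i,t)\in[k]\times\{\pm1\}$, and of $6(a+2k)$ anchors. It has at most $21k$ vertices. Form a sequence of $2^L$ disjoint cells with $L$ as large as possible. Then $L\ge1$, $L=\Omega(\log(n/k))$, and $2^L\ge n/(42k)$.

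For each \emph{level} $0\le j<L$, cut the sequence into \emph{blocks} of $2^{j+1}$ consecutive cells. A row is \emph{active} at level $j$ if it lies in the first half of its block. Each level has $r=a2^{L-1}=\Omega(n)$ active rows.

\emph{Alice's stream.} For each level $j$, Alice has data $Z^j$ consisting of a vector $z_v\in\{\pm1\}^k$ for every active row $v$. All signs are uniform and independent. She joins $v$ to every column in the second half of its level-$j$ block. The edge to a column of type $(i,t)$ leaves $v$ if $t\,z_{v,i}=1$, and enters $v$ otherwise. Different levels use different pairs, since the level of a pair is that of the smallest block containing it. Let $M$ be the memory of the algorithm after these insertions, and let $\omega$ be its random string.

\emph{Bob's stream.} Fix $j$ and put $h=2^j$. Bob knows $Y=(M,Z^{j+1},\dots,Z^{L-1},\omega)$ and draws a uniform $y\in\{\pm1\}^k$. He deletes the edges of all levels above $j$. He then turns each level-$j$ block into a gadget. Its core consists of all its rows and columns. The set $R$ consists of its $ah$ active rows, the set $P$ of the columns of types $(i,y_i)$ in its second half, and $U$ of the rest of the core.

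Alice's remaining edges lie inside these cores and never join two rows. So Bob can insert a neutral tournament on each $R$, the edges at the anchors, and the other missing core edges in fixed directions. He directs all edges between blocks from left to right, treating vertices outside the cells as further blocks of size one. None of this requires knowledge of $Z^0,\dots,Z^j$.

Bob runs the algorithm to the end. In every gadget he extracts the signs $\theta_v$ of Lemma~\ref{lem:gadget} from the output.

\emph{The signs are correlated with the data.} By construction $f_v(\theta)=\frac h2(k-\theta\ip{z_v}y)$. There are $r/(ah)$ gadgets, each with at most $42kh$ vertices, and $\OPT$ is the sum of their optima. Suppose that the output has cost at most $(1+\ve)\OPT$. Summing Lemma~\ref{lem:gadget} over the gadgets gives, in expectation over Bob's choice of anchors,
\begin{align*}
\frac1r\sum_v\big(|\ip{z_v}y|-\theta_v\ip{z_v}y\big)&\le\frac2{ah^2}\Big(\frac{\ve(42kh)^2}2+2c_0(ah)^{3/2}\Big)\\
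&\le42^2\kappa\ve k+4c_0\sqrt{k/\kappa}\le\frac{\sqrt k}{10}.
\end{align*}
The left side is never more than $\frac2r\sum_v|\ip{z_v}y|$. For every value of the data and of $y$, the algorithm fails with probability at most $1/3$. Moreover $\ex|\ip{z_v}y|\ge\sqrt{k/3}$ by H\"older's inequality, since the second moment is $k$ and the fourth is at most $3k^2$. Therefore
\begin{equation}\label{eq:corr}
\frac1r\sum_v\ex\big[\theta_v\ip{z_v}y\big]\ge\frac13\sqrt{k/3}-\frac{\sqrt k}{10}\ge\frac{\sqrt k}{11}.
\end{equation}

\emph{Correlation requires information.} Let $\mu_v=\ex[z_v\mid Y]$. The sign $\theta_v$ is a function of $Y$ and of Bob's random choices, and those choices are independent of $(Z^j,Y)$. Hence
\[
\ex[\theta_v\ip{z_v}y]=\ex[\theta_v\ip{\mu_v}y]\le\big(\ex\ip{\mu_v}y^2\big)^{1/2}=\big(\ex\|\mu_v\|^2\big)^{1/2}.
\]
With \eqref{eq:corr} and Cauchy--Schwarz this gives $\sum_v\ex\|\mu_v\|^2\ge rk/121$. Write $\mathrm I$ for mutual information. By independence of the signs and Pinsker's inequality,
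\[
\mathrm I(Z^j;M\mid Z^{j+1},\dots,Z^{L-1},\omega)=\mathrm I(Z^j;Y)\ge\sum_{v,i}\mathrm I(z_{v,i};Y)\ge\frac12\sum_v\ex\|\mu_v\|^2\ge\frac{rk}{242}.
\]
Alice's stream does not depend on $j$, so we may sum over $j$ by the chain rule. The entropy of $M$ is at least $Lrk/242=\Omega(nk\log(n/k))=\Omega(s(n,\ve))$. This proves part i.

For part ii, let Alice use level $0$ only. Then Bob deletes nothing, and the same argument gives $\Omega(rk)=\Omega(\min\{n^2,n/\ve^2\})$. Finally, on a transitive tournament the algorithm must output the unique ordering of cost zero. Some fixed random string succeeds on at least $\frac23n!$ of these tournaments. They lead to distinct memory states, so $\Omega(n\log n)$ bits are needed.
\end{proof}

\appendix

\section{Analysis of Random-Order Greedy Labeling}\label{app:greedy}

\begin{proof}[Proof of Lemma~\ref{lem:greedy}]
We may assume $N>t_0$. Represent a label by a unit vector in $\mathbb R^Q$, and a missing label by zero. Then $\phi(x)=\frac12\ip x{Ax}$ for a symmetric $0/1$ matrix $A$ indexed by $I\times[Q]$ whose diagonal blocks are zero. This formula extends $\phi$ to fractional labelings.

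Let $y^t$ be the labeling of $v_1,\dots,v_t$. For $v\notin\{v_1,\dots,v_{t-1}\}$, let $z^t_v$ be the label that $v$ would receive if it were $v_t$. Following \cite{MS}, define a fictitious labeling $x^t$ by $x^t_v=y^t_v$ for $v\in\{v_1,\dots,v_t\}$, and $x^t_v=\frac1t\sum_{i\le t}z^i_v$ otherwise. Then $x^{t_0}=x^*$ and $x^N=x$.

Put $H^0=0$ and $H^t=(tx^t-Ny^t)/(N-t)$ for $1\le t<N$. So $H^t_v=-y^t_v$ if $v$ is labeled at time $t$, and $H^t_v=\frac1{N-t}\sum_{i\le t}z^i_v$ otherwise. A vertex that is unlabeled before step $t$ is chosen with probability $1/(N-t+1)$. The conditional mean of its $H^t_v$ is therefore
\[
\frac{-z^t_v+\sum_{i\le t}z^i_v}{N-t+1}=H^{t-1}_v ,
\]
so $H^t$ is a martingale. In step $t$, the part of $H$ at $v_t$ changes by at most $N/(N-t+1)$ in $\ell_1$ norm. The part at each of the $N-t$ unlabeled vertices changes by $\frac t{N-t}-\frac{t-1}{N-t+1}=\frac N{(N-t)(N-t+1)}$. Hence every coordinate of $AH^t$ is a martingale whose $i$-th increment is at most $2N/(N-i+1)$ in absolute value. The squares of these bounds for $i\le t$ sum to at most $4Nt/(N-t)$.

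Let $q^t=x^t-\frac Nty^t=\frac{N-t}tH^t$. Azuma's inequality and a union bound over the $Q$ labels give
\[
\ex\|(Aq^t)_v\|_\infty^2=O\big(N(N-t)\log Q/t\big)\qquad\text{for each }v\in I.
\]
Given the first $t$ steps, $v_{t+1}$ is uniform among $N-t$ vertices. So
\begin{equation}\label{eq:mart}
\ex\|(Aq^t)_{v_{t+1}}\|_\infty^2\le\frac1{N-t}\sum_{v\in I}\ex\|(Aq^t)_v\|_\infty^2=O(N^2\log Q/t).
\end{equation}

Now let $t>t_0$ and $\Delta=x^t-x^{t-1}$. We have $\Delta_v=z^t_v-x^{t-1}_v$ for $v=v_t$, and $\Delta_v=(z^t_v-x^{t-1}_v)/t$ for the $N-t$ unlabeled vertices. Elsewhere $\Delta$ is zero. Thus $\|\Delta\|_1\le2N/t$, and
\[
\phi(x^t)-\phi(x^{t-1})\le\ip\Delta{Ax^{t-1}}+2N^2/t^2 .
\]
For a vertex that is unlabeled before step $t$, the conditional mean of $\Delta_v$ is $\frac N{t(N-t+1)}(z^t_v-x^{t-1}_v)$. Therefore
\[
\ex\ip\Delta{Ax^{t-1}}=\frac Nt\,\ex\big\langle z^t_{v_t}-x^{t-1}_{v_t},\,(Ax^{t-1})_{v_t}\big\rangle .
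\]
Substitute $x^{t-1}=\frac N{t-1}y^{t-1}+q^{t-1}$ in the second argument. The vector $(Ay^{t-1})_{v_t}$ lists the placement costs of $v_t$, and $x^{t-1}_{v_t}$ is a probability vector. So the inner product with $(Ay^{t-1})_{v_t}$ is at most $r_t$. The inner product with $(Aq^{t-1})_{v_t}$ is at most $2\|(Aq^{t-1})_{v_t}\|_\infty$. By \eqref{eq:mart},
\[
\ex[\phi(x^t)-\phi(x^{t-1})]\le\frac{N^2\,\ex\,r_t}{t(t-1)}+O\big(N^2t^{-3/2}\sqrt{\log Q}\big).
\]
Sum over $t_0<t\le N$ and use $\sqrt{\log Q/t_0}\le\ve^3$.
\end{proof}

\section{Shorter Counters for Very Small $\ve$}\label{app:small}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $n^{-1/2}\le\ve\le n^{-0.49}$]
Here $n^2\le\ve^{-5}$, so we may spend time $2^{O(n^2)}$ after the pass. Let $m$ be the least power of two with $m\ge n/\ve^2$. Then $n^{1.98}\le m\le2n^2$, and $s_0=m\log(2+n^2/m)=O(s(n,\ve))$. Besides the indegrees we keep two summaries, one for each of the cases below.

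\emph{The case $K\le m$.} We keep a fingerprint \cite{KR}: the integer $\sum_{u,v}W(u,v)2^{nu+v}$ modulo a random prime of $\lceil c\,s_0\rceil$ bits, for a large constant $c$. There are $2^{O(s_0)}$ tournaments within $m$ edge reversals of $W_\sigma$. They can be enumerated in $O(s_0)$ bits by encoding the gaps between the reversed pairs. The integers of two distinct tournaments differ by a number with $O(n^2)$ prime factors. So with probability $0.99$, no tournament in this list other than the input has the stored fingerprint. If one matches, we solve it exactly and stop. If none matches, then $K>m$.

\emph{The case $K>m$.} We keep the counters $\ip{S_i}W$ for $i\le m$. Each entry of $S_i\in\{0,\pm1\}^{V\times V}$ equals $1$ with probability $1/(2m)$ and $-1$ with the same probability. The entries of one $S_i$ are $100$-wise independent and come from an $O(\log n)$-bit seed. The $m$ seeds are $4n$-wise independent, and so can be generated from $O(n\log n)$ bits.

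Let $\ell_i$ be the number of nonzero entries of $S_i$, so that $\ex\,\ell_i=n^2/m\le n^{0.02}$. Counter $i$ needs $O(\log(2+\ell_i))$ bits, and its address can be recomputed from the seeds. By Jensen's inequality the expected total length is $O(s_0)$. We abort if the length exceeds $100$ times this bound.

Put $\hat B=\sum_i\ip{S_i}BS_i$, define $\hat C$ as before, and return an ordering that minimizes $\hat C$ among all $n!$ orderings.

For the analysis, Markov's inequality applied to $\binom{\ell_i}{100}$ gives $\Pr[\ell_i>n^{0.1}]=O(n^{-8})$. Let $\hat B'$ be $\hat B$ without the terms that have $\ell_i>n^{0.1}$. Then $\hat B'=\hat B$ with probability $1-O(n^{-6})$. Fix $y\in\{0,\pm1\}^{V\times V}$ and let $X_i=\ip{S_i}B\ip{S_i}y$. Expanding and using $\|B\|^2=2K>2m$,
\[
\ex X_i=\frac{\ip By}m,\qquad\ex X_i^2\le\frac{\|y\|^2}m+\frac{3\|B\|^2\|y\|^2}{m^2}\le\frac{7K\|y\|^2}{m^2}.
\]
The retained terms satisfy $|X_i|\le n^{0.2}$. Since $|X_i|\le n^4$ always, dropping the other terms changes the mean of the sum by $O(mn^4n^{-8})=O(1)$. The $4n$-th central moment of the retained sum is the same as for independent seeds. Bernstein's inequality for bounded variables \cite[Section 2.8]{Ver} therefore gives
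\[
\|\ip{\hat B'-B}y\|_{L_{4n}}=O\big(\sqrt{nK/m}\,\|y\|+n^{1.2}\big)=O\big(\ve\sqrt K\|y\|+n^{1.2}\big).
\]
Lemma~\ref{lem:chain}, applied to $\hat B'$ with $\eta=n^{1.2}$, yields $\ex\,\xi=O(\ve+n^{1.45}/n^{1.98})=O(\ve)$. So $\xi=O(\ve)$ with probability $0.95$. In that event, and when $\hat B'=\hat B$, inequality \eqref{eq:compare} with $\pi'$ optimal shows that the output costs at most $(1+O(\ve))\OPT$. The failure probabilities add up to less than $1/10$.
\end{proof}

\end{document}
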